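\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs,algorithm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\real}{\mathbb{R}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\g}{\mathbf{g}}
\newcommand{\s}{\mathbf{s}}
\newcommand{\f}{\mathbf{f}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\alg}[1]{\textsf{#1}}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\lev}{lev}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\arccosh}{arccosh}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\begin{document}

\title{\textsf{\bfseries Scheduled Exact-Diffusion and the Exact Round Complexity\\ of Decentralized Stochastic Optimization}}
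\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study stochastic optimization over a network of $N$ nodes with spectral gap $\rho$, where each node computes $\tau$ stochastic gradients between communication rounds. The best known upper and lower bounds on the number of rounds differ by logarithmic factors. We determine the worst-case number of rounds up to an absolute constant, for nonconvex, convex and strongly convex costs.

The upper bound is attained by a variant of Local Exact-Diffusion that sends one vector per link in each round and needs no bound on the heterogeneity of the costs. The lower bound holds for all randomized algorithms. It shows that the logarithm cannot be removed. For nonconvex costs with noise variance $\sigma^2$ and $N^{-2}\le\rho\le1/2$, the complexity of reaching accuracy $\epsilon$ is of order
\[
\frac{\sigma^2}{N\tau\epsilon^2}+\frac{1}{\sqrt\rho\,\epsilon}\log\Big(2+\frac{\rho\sigma^2}{\tau\epsilon}\Big),
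\]
plus a one-time start-up cost that we also determine. For strongly convex costs a squared logarithm appears.
\end{abstract}

\section{Introduction}

Consider $N\ge2$ nodes of a connected undirected graph that cooperate to solve
\begin{equation}\label{prob}
\min_{x\in\real^m}\ f(x)=\frac1N\sum_{i=1}^N f_i(x).
\end{equation}
Node $i$ sees the smooth function $f_i$ only through stochastic gradients of variance at most $\sigma^2$. In one \emph{round}, each node computes up to $\tau$ stochastic gradients and then exchanges messages with its neighbors. We ask how many rounds are needed to reach accuracy $\epsilon$ when the network has spectral gap $\rho$.

For nonconvex costs, Alghunaim \cite{led} proved that \alg{Local Exact-Diffusion} (\alg{LED}) finds a point with $\Ex\|\nabla f\|^2\le\epsilon$ in
\begin{equation}\label{ledrate}
O\Big(\frac{\sigma^2}{N\tau\epsilon^2}+\frac{\sigma}{\sqrt{\rho\tau}\,\epsilon^{3/2}}+\frac1{\rho\epsilon}\Big)
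\end{equation}
rounds, and gave analogous bounds for convex costs. The known lower bounds \cite{lu,yuan22} suggest the target
\begin{equation}\label{target}
\frac{\sigma^2}{N\tau\epsilon^2}+\frac1{\sqrt\rho\,\epsilon},
\end{equation}
which multi-gossip methods reach up to logarithmic factors. We show that \eqref{target} is unattainable in general, and we find the correct expression. The obstruction is that many noisy samples may be needed to make one step of progress, and these samples can only be collected from distant nodes.

\subsection{Related works}

We start with local methods. \alg{Local-DSGD} \cite{koloskova} is slowed down by heterogeneity of the $f_i$. This effect is corrected by \alg{$K$-GT} \cite{kgt} and by \alg{LED}, which builds on \alg{Exact-Diffusion} \cite{ed}. The method \alg{LMT} of Huang and Pu \cite{lmt} improves the dependence of \eqref{ledrate} on $\rho$, but keeps a term of order $\epsilon^{-3/2}$.

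A second line of work combines minibatches with several rounds of accelerated gossip. For $\tau=1$, it matches the known lower bounds up to logarithmic factors. The nonconvex case is due to Lu and De Sa \cite{lu} and Yuan et al.\ \cite{yuan22}. Kluger, Attia and Koren \cite{kak} treat convex and strongly convex costs, and Sun and Yuan \cite{sy} treat strongly convex costs. The lower bounds used in these comparisons are maxima of a statistical term and a noise-free network term. Without noise, bounds with no extra logarithm are known for convex and strongly convex costs \cite{scaman,kovalev,lilin}.

Our lower bound uses chain functions whose next coordinate is revealed with small probability. This device is due to Arjevani et al.\ \cite{arjevani}, building on \cite{carmon}, and was used for convex costs by Woodworth et al.\ \cite{wbss}. The closest earlier argument is that of Tyurin and Richt\'arik \cite{tr}, who run such a chain on a graph. Their bounds are stated in terms of graph distances and, for identical costs, are tight up to a logarithmic factor. We also use the splitting of a chain between distant sets of nodes \cite{scaman}, and random rotations with flat regions around zero \cite{ws,carmon}.

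\subsection{Contribution}

\begin{itemize}
\item We give a method, \alg{Scheduled Exact-Diffusion} (\alg{SED}), that improves the bounds of \cite{led} and the later bounds in Table~\ref{tab:rates}. Its mixing accuracy is set by the noise level alone, except in the first iteration. Heterogeneity contributes only an additive term, which stays bounded even if the heterogeneity is arbitrarily large (Theorem~\ref{thm:upper}).
\item We prove a lower bound that matches every term up to an absolute constant (Theorem~\ref{thm:lower}). It holds for all randomized algorithms, with arbitrary local updates and messages of any size. In particular, the noise and the network interact, and bounds of the form \eqref{target} fail in all three function classes.
\item We deduce sharp thresholds for linear speedup and for the number of local gradients that makes the noise irrelevant (Corollary~\ref{cor}).
\end{itemize}

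\begin{table}[t]\small\centering
\renewcommand{\arraystretch}{1.7}
\caption{Rounds needed for accuracy $\epsilon$ when $N^{-2}\le\rho\le1/2$. Start-up terms are omitted, and the first two blocks take $L=\Delta=1$. The quantities $K$ and $\ell$ are defined in Section~\ref{sec:results}.}\label{tab:rates}
\begin{tabular}{lll}\toprule
Costs & Method & Rounds\\\midrule
Nonconvex & \alg{LED} \cite{led} & $\frac{\sigma^2}{N\tau\epsilon^2}+\frac{\sigma}{\sqrt{\rho\tau}\epsilon^{3/2}}+\frac1{\rho\epsilon}$\\
& \alg{LMT} \cite{lmt} & $\frac{\sigma^2}{N\tau\epsilon^2}+\frac{\sigma}{\rho^{1/4}\sqrt{\tau}\epsilon^{3/2}}+\frac1{\sqrt\rho\epsilon}$\\
& \cite{lu,yuan22}, $\tau=1$ & $\frac{\sigma^2}{N\epsilon^2}+\frac1{\sqrt\rho\epsilon}$, up to logarithms\\
& \alg{SED} and lower bound & $\frac{\sigma^2}{N\tau\epsilon^2}+\frac1{\sqrt\rho\epsilon}\log\big(2+\frac{\rho\sigma^2}{\tau\epsilon}\big)$\\\midrule
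Convex & \cite{kak}, $\tau=1$ & $\frac{\sigma^2}{N\epsilon^2}+\frac1{\sqrt{\rho\epsilon}}$, up to logarithms\\
& \alg{SED} and lower bound & $\frac{\sigma^2}{N\tau\epsilon^2}+\frac1{\sqrt{\rho\epsilon}}\log\big(2+\frac{\rho\sigma^2}{\tau\epsilon^{3/2}}\big)$\\\midrule
Strongly convex & \cite{kak,sy}, $\tau=1$ & $\frac{\sigma^2}{\mu N\epsilon}+\sqrt{\frac{L}{\mu\rho}}\,K$, up to further logarithms\\
& \alg{SED} and lower bound & $\frac{\sigma^2}{\mu N\tau\epsilon}+\sqrt{\frac L{\mu\rho}}\,\big(K+\ell\min\{\ell,K\}\big)$\\\bottomrule
\end{tabular}
\end{table}

\noindent\textbf{Notation.} A bold letter $\mathbf u$ is an $N\times m$ matrix with rows $u_i$. We put $J=\frac1N\one\one^\top$, $\bar u=\frac1N\sum_iu_i$, $\tilde{\mathbf u}=(I-J)\mathbf u$ and $\|\mathbf u\|_N^2=\frac1N\sum_i\|u_i\|^2$. The matrix $\nabla\f(\mathbf u)$ has rows $\nabla f_i(u_i)$. The letters $c,C$ denote positive absolute constants that may change from line to line, and $\asymp$ is equality up to such constants. We write $\log_+x=\max\{0,\log x\}$.

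\medskip\noindent\textbf{Outline.} Section~\ref{sec:alg} describes the method, Section~\ref{sec:results} states and discusses the results, and Section~\ref{sec:conc} concludes. The proofs are in the appendices.

\section{Scheduled Exact-Diffusion}\label{sec:alg}

The network is given by a symmetric doubly stochastic matrix $W$ with $\|W-J\|\le\lambda$, where $0<\lambda<1$. Distinct nodes $i,j$ are neighbors when $w_{ij}>0$. Define
\[
\rho=1-\lambda,\qquad \omega=\arccosh(1/\lambda),\qquad h=\lceil\rho^{-1/2}\rceil .
\]
We have $\omega\ge\sqrt\rho\ge1/h$ and $\omega\ge\log(1/\lambda)$. If $\lambda\ge1/2$, then also $\omega\le2\sqrt\rho$. We assume $\rho\ge N^{-2}$, so that $h\le N$. Remark~\ref{rem:range} covers the remaining cases.

\subsection{The mixing step}

The nodes are grouped once into cells, in the manner of \cite{kp}. Choose a maximal set of centers at pairwise distance greater than $2h$. Assign each node to its nearest center, breaking ties by a fixed order of the centers. Let $\Pi$ be the matrix that averages within each cell. For $0<\eta\le1$ define
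\begin{equation}\label{Pdef}
P(\eta)=\frac{\mathsf T_k(W/\lambda)}{\mathsf T_k(1/\lambda)}\,\Pi,\qquad k=\Big\lceil\frac1\omega\log\frac2\eta\Big\rceil,
\end{equation}
where $\mathsf T_k$ is the Chebyshev polynomial of degree $k$. The first factor is accelerated gossip \cite{scaman}. The second reduces independent noise by a further factor $h$.

\begin{lemma}[Mixing]\label{lem:mix}
The matrix $P=P(\eta)$ satisfies
\[
PJ=JP=J,\qquad \|P-J\|\le\eta,\qquad \tfrac1N\|P-J\|_F^2\le\eta^2/h.
\]
It can be applied in $4h+k$ rounds. The matrix $J$ can be applied in $C\big(h+\omega^{-1}\log(1+N\sqrt\rho)\big)$ rounds. In both cases, each node sends at most one vector per link in each round.
\end{lemma}

\subsection{Algorithm description}

The method is listed as Algorithm~\ref{alg}. Its inputs are a number of iterations $T$, momentum weights $\beta_t\in[0,1]$ and target variances $v_t>0$. From these we set
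\begin{equation}\label{schedule}
S_t=\frac{\sigma^2}{\tau v_t},\qquad b_t=h+\Big\lceil\frac{S_t}N\Big\rceil,\qquad \eta_t=\frac1{40\sqrt{1+S_t/h^2}} .
\end{equation}
For $t\ge1$ we use $P_t=P(\eta_t)$. The first iteration must also remove the initial heterogeneity. With $L,\Delta,\varsigma$ as in Section~\ref{sec:results}, we let $P_0$ be whichever of
\begin{equation}\label{P0}
J\qquad\text{and}\qquad P\big(\min\{\eta_0,\sqrt{L\Delta}/(40\varsigma)\}\big)
\end{equation}
takes fewer rounds. If $\varsigma=\infty$, then $P_0=J$.

\begin{algorithm}[h]
\caption{\alg{Scheduled Exact-Diffusion (SED)}}\label{alg}
\textbf{initialize} $x_i^0=y_i^0=\psi_i^{-1}=x^0$ at every node $i$.

\textbf{repeat for} $t=0,\dots,T-1$:
\begin{enumerate}\itemsep=0pt
\item \texttt{Local sampling} ($b_t$ rounds): let $g_i^t$ be the mean of $\tau b_t$ stochastic gradients of $f_i$ at $y_i^t$.
\item \texttt{Adaptation and correction:} $\psi_i^t=y_i^t-\frac1{2L}g_i^t$ and $\phi_i^t=\psi_i^t+x_i^t-\psi_i^{t-1}$.
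\item \texttt{Diffusion:} $x_i^{t+1}=\sum_j(P_t)_{ij}\phi_j^t$.
\item \texttt{Extrapolation:} $y_i^{t+1}=x_i^{t+1}+\beta_{t+1}(x_i^{t+1}-x_i^t)$.
\end{enumerate}
\end{algorithm}

\subsection{Networked description and connection with existing algorithms}

For $t\ge1$, the iteration reads
\begin{equation}\label{network}
\x^{t+1}=P_t\Big(\x^t+\y^t-\y^{t-1}-\tfrac1{2L}(\g^t-\g^{t-1})\Big),
\end{equation}
and $\x^1=P_0(\x^0-\frac1{2L}\g^0)$. When $\beta_t=0$, this is \alg{LED} with weight matrix $P_t$ and dual variable $\psi_i^{t-1}-x_i^t$, except that all local gradients of an iteration are evaluated at the same point. With momentum and exact gradients, \eqref{network} is the recursion of \alg{Mudag} \cite{mudag}. The new ingredients are the mixing matrix \eqref{Pdef} and the schedule \eqref{schedule}.

\section{Convergence result}\label{sec:results}

\subsection{Assumptions}

\begin{assumption}[Oracle]\label{as:oracle}
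A query of node $i$ at $x$ returns $g_i(x;\xi)$, where $\xi$ is drawn independently for each query. For all $x$, we have $\Ex g_i(x;\xi)=\nabla f_i(x)$ and $\Ex\|g_i(x;\xi)-\nabla f_i(x)\|^2\le\sigma^2$.
\end{assumption}

\begin{assumption}[Costs]\label{as:cost}
Each $\nabla f_i$ is $L$-Lipschitz, and $f^\star=\inf f$ is finite. At the common starting point $x^0$,
\[
\varsigma_0^2:=\frac1N\sum_i\|\nabla f_i(x^0)-\nabla f(x^0)\|^2\le\varsigma^2,\qquad \varsigma\in[0,\infty].
\]
The problem belongs to one of the following classes.
\begin{itemize}\itemsep=0pt
\item \emph{Nonconvex:} $f(x^0)-f^\star\le\Delta$.
\item \emph{Convex:} each $f_i$ is convex, and some minimizer $x^\star$ of $f$ satisfies $L\|x^0-x^\star\|^2\le\Delta$.
\item \emph{Strongly convex:} each $f_i$ is $\mu$-strongly convex, and $f(x^0)-f^\star\le\Delta$.
\end{itemize}
\end{assumption}

The value $\varsigma=\infty$ means that nothing is assumed about heterogeneity.

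An \emph{algorithm} knows $W$ and the parameters above, and may use a shared random seed. In each round, every node makes up to $\tau$ successive queries and then sends messages to its neighbors. After $R$ rounds, node $i$ outputs a point $\hat x_i$. Queries, messages and outputs are arbitrary measurable functions of the seed and of what the node has seen. The error of the algorithm is
\[
\cE=\frac1N\sum_{i=1}^N\Ex\,\err(\hat x_i),
\]
where $\err(x)=\|\nabla f(x)\|^2$ in the nonconvex class and $\err(x)=f(x)-f^\star$ in the other two.

\subsection{Main results}

One formula covers the three classes. Define $n,S,K$ by the left half of the following table. The right half gives the inputs of \alg{SED}.
\begin{center}\small\renewcommand{\arraystretch}{1.8}
\begin{tabular}{l|ccc|ccc}
& $n$ & $S$ & $K$ & $T$ & $\beta_t$ & $v_t$\\\hline
Nonconvex & $\frac{L\Delta}\epsilon$ & $\frac{\sigma^2}{\tau\epsilon}$ & $1$ & $\lceil18n\rceil$ & $0$ & $\frac\epsilon6$\\
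Convex & $\sqrt{\frac\Delta\epsilon}$ & $\frac{n\sigma^2}{\tau L\epsilon}$ & $1$ & $\lceil5n\rceil$ & $\frac{t+1}{t+4}$ & $\frac{L\epsilon}{2T}$\\
Strongly convex & $\sqrt{\frac L\mu}$ & $\frac{n\sigma^2}{\tau L\epsilon}$ & $\log\frac\Delta\epsilon$ & $\lceil2n\log\frac{6\Delta}\epsilon\rceil$ & $\frac{2n-1}{2n+1}$ & $\frac{L\epsilon}{8n}\big(1-\frac1{2n}\big)^{-(T-1-t)/2}$
\end{tabular}
\end{center}
Thus $nK$ is the usual number of exact gradient steps, and $\tau S$ is the batch size that such a step needs at the final accuracy. Put $\ell=\log(1+\rho S)$ and
\begin{equation}\label{Rstar}
\boxed{\;R^\star=\frac{nS}N+\frac{nK}{\sqrt\rho}+\frac{n\,\ell\min\{\ell,K\}}{\omega}+R_0,\qquad
R_0=\frac1\omega\log\Big(1+\min\Big\{N\sqrt\rho,\ \frac{\varsigma^2}{L\Delta}\Big\}\Big).\;}
\end{equation}
In the nonconvex class, node $i$ of \alg{SED} outputs $x_i^t$ with $t$ uniform on $\{0,\dots,T-1\}$. In the other classes it outputs $x_i^T$.

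\begin{theorem}[Upper bound]\label{thm:upper}
Let Assumptions~\ref{as:oracle} and~\ref{as:cost} hold, with $n\ge1$ and $K\ge1$. On every network with $\|W-J\|\le\lambda$, \alg{SED} achieves $\cE\le\epsilon$ in at most $CR^\star$ rounds. Each node sends at most one vector per link in each round.
\end{theorem}

\begin{theorem}[Lower bound]\label{thm:lower}
There are absolute constants $c,C_0>0$ with the following property. For every $N\ge2$ and $\lambda\in(0,1)$ with $\rho\ge N^{-2}$, there is a positive definite weight matrix $W$ with $\|W-J\|\le\lambda$ for which the following holds. Fix a class and its parameters, with $n\ge C_0$ and, in the strongly convex class, $\Delta/\epsilon\ge C_0$. If an $R$-round algorithm on this network achieves $\cE\le\epsilon$ for all problems satisfying Assumptions~\ref{as:oracle} and~\ref{as:cost}, in all dimensions, then $R\ge cR^\star$.
\end{theorem}

So $R^\star$ is the worst-case round complexity up to an absolute constant.

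\begin{corollary}[Consequences]\label{cor}
Let $\lambda\ge1/2$, and let the hypotheses of Theorem~\ref{thm:lower} hold.
\begin{enumerate}\itemsep=0pt
\item[(a)] Take $\lambda=1/2$ and $S=N$, and in the strongly convex class take $K\asymp\log N$. Then $R^\star$ is larger than $nS/N+nK/\sqrt\rho$ by a factor of order $\log N$.
\item[(b)] If $\rho\asymp N^{-2}$, as on a ring, then $R^\star\asymp nS/N+nKN$, with no additional logarithm.
\item[(c)] In the nonconvex and convex classes, $R^\star=O(nS/N)$ if and only if $S=\Omega\big(N\rho^{-1/2}\log(1+N\sqrt\rho)\big)$.
\item[(d)] In the same classes with $\varsigma^2\le L\Delta$, we have $R^\star=O(n/\sqrt\rho)$ if and only if $S=O(1/\rho)$.
\end{enumerate}
\end{corollary}

\noindent\textbf{Discussion.} Consider nonconvex costs. Since $\ell\le\sqrt{\rho S}$, the third term of \eqref{Rstar} is at most $n\sqrt S$. The middle term of \eqref{ledrate} is $n\sqrt{S/\rho}$, and that of \alg{LMT} is $n\sqrt S\rho^{-1/4}$. The new term is therefore never larger than either, and it grows only logarithmically in $S$.

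Part (c) says that, with $L,\Delta,\sigma,\tau$ fixed, the optimal transient time to linear speedup is
\[
\Theta\Big(\frac N\rho\log^2(1+N\sqrt\rho)\Big).
\]
The transient times listed in \cite{lmt} are $O(N^3/\rho^2)$ for \alg{LED} and $O(N^{5/3}/\rho)$ for \alg{LMT}. Part (d) says that the noise-free complexity is reached exactly when $\tau=\Omega(\rho\sigma^2/\epsilon)$. In \cite{lmt} it is reached with $\tau=\lceil\sqrt\rho\,\sigma^2/\epsilon\rceil$.

Theorem~\ref{thm:lower} allows the nodes to move between queries. Hence, in the worst case, such movement gains at most a constant factor over local minibatches.

\begin{remark}[Remaining values of $\lambda$]\label{rem:range}
If $\rho<N^{-2}$, the complexity is that of $\rho=N^{-2}$. The lower bound is inherited from that case. For the upper bound, take $h=N$ and $P_t=J$, which a spanning tree applies in $2N$ rounds. If $\lambda=0$, then $W=J$ and the complexity is $nS/N+nK$. This follows by taking $P_t=W$ and using Steps 1 and 2 of Appendix~\ref{app:final}.
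\end{remark}

\begin{remark}[Gossip only]
The cells and the spanning tree depend only on the network, but they go beyond multiplication by $W$. They can be dropped by replacing $\Pi$ with $I$, replacing $S_t/h^2$ with $S_t/h$ in \eqref{schedule}, and using the second option in \eqref{P0}. The same proof then gives Theorem~\ref{thm:upper} with $\ell=\log(1+\sqrt\rho S)$ and $R_0=\omega^{-1}\log(1+\varsigma^2/(L\Delta))$.
\end{remark}

\begin{remark}[Scope]
The proof of Theorem~\ref{thm:upper} also bounds the error at the network average, which is the criterion of \cite{led}. Theorem~\ref{thm:lower} transfers to that criterion after subtracting the rounds needed to apply $J$ once. Its hard problems are high-dimensional. Their oracles satisfy Assumption~\ref{as:oracle}, but we do not claim that they are gradients of smooth sample losses.
\end{remark}

\section{Concluding remarks}\label{sec:conc}

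We determined the round complexity of smooth decentralized stochastic optimization in terms of the number of nodes, the spectral gap, the number of local gradients, the noise and the initial heterogeneity. The optimal rate is attained by a modification of \alg{LED}; we make no new claim about the original iteration. The result is a worst case over networks with a given gap. A characterization with absolute constants for each individual graph, and the case of time-varying graphs, are not addressed here.

\begin{thebibliography}{99}\small\itemsep=0pt
\bibitem{led} S.~A. Alghunaim, ``Local exact-diffusion for decentralized optimization and learning,'' arXiv:2302.00620, 2023.
\bibitem{lu} Y.~Lu and C.~De~Sa, ``Optimal complexity in decentralized training,'' ICML, 2021.
\bibitem{yuan22} K.~Yuan, X.~Huang, Y.~Chen, X.~Zhang, Y.~Zhang, and P.~Pan, ``Revisiting optimal convergence rate for smooth and non-convex stochastic decentralized optimization,'' arXiv:2210.07863, 2022.
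\bibitem{koloskova} A.~Koloskova, N.~Loizou, S.~Boreiri, M.~Jaggi, and S.~U. Stich, ``A unified theory of decentralized SGD with changing topology and local updates,'' ICML, 2020.
\bibitem{kgt} Y.~Liu, T.~Lin, A.~Koloskova, and S.~U. Stich, ``Decentralized gradient tracking with local steps,'' \emph{Optim. Methods Softw.}, 2024.
\bibitem{ed} K.~Yuan, B.~Ying, X.~Zhao, and A.~H. Sayed, ``Exact diffusion for distributed optimization and learning, Part I,'' \emph{IEEE Trans. Signal Process.}, 2019.
\bibitem{lmt} K.~Huang and S.~Pu, ``Distributed stochastic momentum tracking with local updates: Achieving optimal communication complexities,'' arXiv:2510.24155, 2025.
\bibitem{kak} N.~Kluger, A.~Attia, and T.~Koren, ``Near-optimal decentralized stochastic convex optimization over networks,'' arXiv:2606.04757, 2026.
\bibitem{sy} M.~Sun and K.~Yuan, ``Accelerated decentralized stochastic gradient descent for strongly convex optimization,'' arXiv:2606.07496, 2026.
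\bibitem{scaman} K.~Scaman, F.~Bach, S.~Bubeck, Y.~T. Lee, and L.~Massouli\'e, ``Optimal algorithms for smooth and strongly convex distributed optimization in networks,'' ICML, 2017.
\bibitem{kovalev} D.~Kovalev, A.~Salim, and P.~Richt\'arik, ``Optimal and practical algorithms for smooth and strongly convex decentralized optimization,'' NeurIPS, 2020.
\bibitem{lilin} H.~Li and Z.~Lin, ``Accelerated gradient tracking over time-varying graphs for decentralized optimization,'' arXiv:2104.02596, 2021.
\bibitem{arjevani} Y.~Arjevani, Y.~Carmon, J.~C. Duchi, D.~J. Foster, N.~Srebro, and B.~Woodworth, ``Lower bounds for non-convex stochastic optimization,'' \emph{Math. Program.}, 2023.
\bibitem{carmon} Y.~Carmon, J.~C. Duchi, O.~Hinder, and A.~Sidford, ``Lower bounds for finding stationary points I,'' \emph{Math. Program.}, 2020.
\bibitem{wbss} B.~Woodworth, B.~Bullins, O.~Shamir, and N.~Srebro, ``The min-max complexity of distributed stochastic convex optimization with intermittent communication,'' COLT, 2021.
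\bibitem{tr} A.~Tyurin and P.~Richt\'arik, ``On the optimal time complexities in decentralized stochastic asynchronous optimization,'' arXiv:2405.16218, 2024.
\bibitem{ws} B.~Woodworth and N.~Srebro, ``Tight complexity bounds for optimizing composite objectives,'' NeurIPS, 2016.
\bibitem{kp} S.~Kutten and D.~Peleg, ``Fast distributed construction of small $k$-dominating sets and applications,'' \emph{J. Algorithms}, 1998.
\bibitem{mudag} H.~Ye, L.~Luo, Z.~Zhou, and T.~Zhang, ``Multi-consensus decentralized accelerated gradient descent,'' \emph{J. Mach. Learn. Res.}, 2023.
\bibitem{cfm} F.~R.~K. Chung, V.~Faber, and T.~A. Manteuffel, ``An upper bound on the diameter of a graph from eigenvalues associated with its Laplacian,'' \emph{SIAM J. Discrete Math.}, 1994.
\bibitem{nesterov} Y.~Nesterov, \emph{Introductory Lectures on Convex Optimization}, Kluwer, 2004.
\bibitem{alon} N.~Alon, ``Explicit expanders of every degree and size,'' \emph{Combinatorica}, 2021.
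\end{thebibliography}

\appendix

\section{Preliminary transformation}

\subsection{Proof of Lemma~\ref{lem:mix}}

By maximality, every node is within distance $2h$ of its center. By the tie-breaking rule, a shortest path from a node to its center stays in its cell. So $\Pi$ can be applied in $4h$ rounds, by sending partial sums up a shortest-path tree and the mean back down.

Each cell contains the ball of radius $h$ about its center, and hence at least $\min\{h+1,N\}\ge h$ nodes. Therefore $\Pi$ is an orthogonal projection with $\Pi J=J$, $\|\Pi\|_F^2\le N/h$, and columns of squared norm at most $1/h$.

Let $Q=\mathsf T_k(W/\lambda)/\mathsf T_k(1/\lambda)$. The three-term recurrence applies $Q$ in $k$ rounds. We have $QJ=JQ=J$ and $\|Q-J\|\le1/\cosh(k\omega)\le\eta$. Since $P-J=(Q-J)\Pi$, the claims about $P$ follow.

For $J$, we bound the diameter as in \cite{cfm}. Take $\eta=h/(2N)$. Every entry of $\Pi Q\Pi=J+\Pi(Q-J)\Pi$ is at least $1/N-\eta/h>0$. Hence the diameter is at most $8h+\lceil\omega^{-1}\log(4N/h)\rceil$. A shortest-path tree applies $J$ in twice as many rounds. \qed

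\subsection{Centroid and noise}

Let $\s^t=\g^t-\nabla\f(\y^t)$ and $a^t=\frac1N\sum_i\nabla f_i(y_i^t)$. Since $JP_t=J$, we have $\bar x^{t+1}-\bar\psi^t=\bar x^t-\bar\psi^{t-1}=\dots=0$. Thus
\begin{equation}\label{centroid}
\bar x^{t+1}=\bar y^t-\tfrac1{2L}(a^t+\bar s^t).
\end{equation}
Given the past, the rows of $\s^t$ are independent and centered, with variance at most $\sigma^2/(\tau b_t)$. So Lemma~\ref{lem:mix} and \eqref{schedule} give, for all $t,t'$,
\begin{equation}\label{noise}
\Ex\|\bar s^t\|^2\le v_t,\qquad
\Ex\|(P_t-J)\s^{t'}\|_N^2\le\frac{\eta_t^2}{h}\cdot\frac{\sigma^2}{\tau h}\le\frac{v_t}{40^2}.
\end{equation}

\section{Convergence analysis (Theorem~\ref{thm:upper})}

\subsection{Key bound}

Define nonnegative numbers by
\begin{align*}
X_t^2&=\Ex\|\tilde\x^t\|_N^2,& Y_t^2&=\Ex\|\tilde\y^t\|_N^2,\\
Z_t^2&=\Ex\|\bar x^{t+1}-\bar y^t\|^2,& \Gamma_t^2&=L^{-2}\,\Ex\|\nabla\f(\y^t)-\nabla\f(J\x^t)\|_N^2 .
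\end{align*}
They are finite by induction, and $X_0=Y_0=0$. We set them to zero at negative indices. For positive weights $w_t$, write
\[
[Z]^2=\sum_{t=0}^{T-1}w_tZ_t^2,\qquad \cX^2=\sum_{t=0}^{T-1}w_tX_{t+1}^2,\qquad \cV=\sum_{t=0}^{T-1}w_tv_t,
\]
and define $[X],[Y],[\Gamma]$ like $[Z]$.

\begin{lemma}[Deviation from the average]\label{lem:dev}
If $w_0\le4$ and $w_t\le2w_{t-1}$ for $t\ge1$, then $[Y]\le5\cX$ and
\[
\cX^2\le\frac1{150}\Big([\Gamma]^2+[Z]^2+\frac{\cV}{L^2}+\frac\Delta L\Big).
\]
\end{lemma}

\begin{proof}
Let $t\ge1$. Multiply \eqref{network} by $I-J$, and note that $(I-J)P_t=P_t-J=(P_t-J)(I-J)$. By smoothness,
\[
\|\nabla\f(\y^t)-\nabla\f(\y^{t-1})\|_N\le\|\nabla\f(\y^t)-\nabla\f(J\x^t)\|_N+L\|\bar x^t-\bar y^{t-1}\|+L\|\tilde\y^{t-1}\|_N .
\]
Minkowski's inequality, $\|P_t-J\|\le1/40$ and \eqref{noise} now give
\[
40X_{t+1}\le X_t+Y_t+\tfrac32Y_{t-1}+\tfrac12\Gamma_t+\tfrac12Z_{t-1}+\sqrt{v_t}/L .
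\]
For $t=0$, \eqref{P0} and \eqref{noise} give $40X_1\le\sqrt{v_0}/L+\frac12\sqrt{\Delta/L}$.

Delaying a sequence by one index multiplies its weighted norm by at most $\sqrt2$. Hence $[X]\le\sqrt2\cX$. Since $Y_t\le2X_t+X_{t-1}$, also $[Y]\le(2\sqrt2+2)\cX\le5\cX$. Take weighted norms in the recursion and use $\sqrt2+5+\frac{15}2\sqrt2\le18$. This gives
\[
22\cX\le\tfrac12[\Gamma]+\tfrac1{\sqrt2}[Z]+\sqrt{\cV}/L+\sqrt{\Delta/L}.
\]
The Cauchy--Schwarz inequality finishes the proof, because $2.75/22^2\le1/150$.
\end{proof}

\subsection{Nonconvex case}

Take $w_t=1$. Here $\y^t=\x^t$, so $\Gamma_t\le X_t$ and $[\Gamma]\le[X]\le\cX$. Smoothness and \eqref{centroid} give
\[
\Ex f(\bar x^{t+1})\le\Ex f(\bar x^t)-\tfrac1{2L}\Ex\langle\nabla f(\bar x^t),a^t\rangle+\tfrac L2Z_t^2 .
\]
We have $\Ex\|a^t\|^2\ge4L^2Z_t^2-v_t$ and $\Ex\|a^t-\nabla f(\bar x^t)\|^2\le L^2X_t^2$. Expanding the inner product by polarization yields
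\[
\Ex f(\bar x^{t+1})\le\Ex f(\bar x^t)-\tfrac1{4L}\Ex\|\nabla f(\bar x^t)\|^2-\tfrac L2Z_t^2+\tfrac L4X_t^2+\tfrac{v_t}{4L}.
\]
Sum over $t$, and use $\frac1N\sum_i\|\nabla f(x_i^t)\|^2\le2\|\nabla f(\bar x^t)\|^2+2L^2\|\tilde\x^t\|_N^2$. We obtain
\[
T\cE\le8L\Delta+2\cV+4L^2\cX^2-4L^2[Z]^2 .
\]
Lemma~\ref{lem:dev} gives $149L^2\cX^2\le L^2[Z]^2+\cV+L\Delta$. Therefore $\cE\le(9L\Delta+3\cV)/T\le\epsilon$.

\subsection{Convex cases}

We use Nesterov's potential \cite{nesterov}. As in Li and Lin \cite{lilin}, the slack in the convexity inequality pays for the change in the local gradients. Set
\[
\begin{array}{lll}
\theta_t=2/(t+4), & w_t=\theta_t^{-2} & \text{in the convex class, where }\mu=0,\\[2pt]
\theta_t=\theta=1/(2n), & w_t=(1-\theta)^{-t-1} & \text{in the strongly convex class.}
\end{array}
\]
These formulas are also used for $t=-1$. For $t\ge0$ we have $\theta_t\le1/2$ and $w_t(1-\theta_t)\le w_{t-1}$, so Lemma~\ref{lem:dev} applies.

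Consider the affine function $Q_t(u)=\frac1N\sum_i\big(f_i(y_i^t)+\langle\nabla f_i(y_i^t),u-y_i^t\rangle\big)$, whose gradient is $a^t$. Averaging the standard inequalities for smooth convex functions over $i$ gives
\begin{gather}
Q_t(u)+\tfrac\mu2\|u-\bar y^t\|^2\le f(u)\le Q_t(u)+\tfrac L2\|u-\bar y^t\|^2+\tfrac L2\|\tilde\y^t\|_N^2,\label{model}\\
\Ex Q_t(\bar x^t)\le\Ex f(\bar x^t)-\tfrac L2\Gamma_t^2.\label{slack}
\end{gather}
Let $u=(1-\theta_t)\bar x^t+\theta_tx^\star$. By \eqref{centroid},
\[
\langle a^t,\bar x^{t+1}-u\rangle=L\big(\|\bar y^t-u\|^2-\|\bar x^{t+1}-u\|^2-\|\bar x^{t+1}-\bar y^t\|^2\big)-\langle\bar s^t,\bar x^{t+1}-u\rangle .
\]
The last term, with its sign, has expectation $\Ex\|\bar s^t\|^2/(2L)\le v_t/(2L)$. Apply the upper bound in \eqref{model} at $\bar x^{t+1}$ to get
\begin{equation}\label{onestep}
\Ex\big[f(\bar x^{t+1})+L\|\bar x^{t+1}-u\|^2\big]\le\Ex\big[Q_t(u)+L\|\bar y^t-u\|^2\big]-\tfrac L2Z_t^2+\tfrac L2Y_t^2+\tfrac{v_t}{2L}.
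\end{equation}
By \eqref{slack} and the lower bound in \eqref{model},
\[
\Ex Q_t(u)-f^\star\le(1-\theta_t)\Ex[f(\bar x^t)-f^\star]-\tfrac L4\Gamma_t^2-\tfrac{\theta_t\mu}2\Ex\|\bar y^t-x^\star\|^2 .
\]

Define $z^0=x^0$ and $z^{t+1}=\bar x^t+(\bar x^{t+1}-\bar x^t)/\theta_t$, so that $\bar x^{t+1}-u=\theta_t(z^{t+1}-x^\star)$. In the convex class, $\beta_t=\theta_t(1/\theta_{t-1}-1)$ gives $\bar y^t-u=\theta_t(z^t-x^\star)$. In the strongly convex class, $\beta_t=(1-\theta)/(1+\theta)$ gives $\bar y^t-u=\theta\big((1-\theta)z^t+\theta\bar y^t-x^\star\big)$. Since $L\theta^2=\mu/4$, it follows in that class that
\[
L\|\bar y^t-u\|^2\le(1-\theta)L\theta^2\|z^t-x^\star\|^2+\tfrac{\theta\mu}4\|\bar y^t-x^\star\|^2 .
\]
Let $\Psi_t=w_{t-1}\Ex\big[f(\bar x^t)-f^\star+L\theta_{t-1}^2\|z^t-x^\star\|^2\big]$. In both classes, \eqref{onestep} now yields
\[
\Psi_{t+1}\le\Psi_t+w_t\Big(\tfrac L2Y_t^2-\tfrac L4\Gamma_t^2-\tfrac L2Z_t^2+\tfrac{v_t}{2L}\Big).
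\]
Moreover, $\Psi_0\le\frac{17}8\Delta$ in the convex class and $\Psi_0\le\frac32\Delta$ in the strongly convex class.

Smoothness gives $\frac1N\sum_if(x_i^T)\le f(\bar x^T)+\frac L2\|\tilde\x^T\|_N^2$. Summing over $t$ and applying Lemma~\ref{lem:dev}, we find
\[
w_{T-1}\cE\le\Psi_T+\tfrac L2\cX^2\le\tfrac{17}8\Delta+13L\cX^2-\tfrac L4\big([\Gamma]^2+[Z]^2\big)+\tfrac{\cV}{2L}\le3\Delta+\tfrac{\cV}L .
\]
The choice of $T$ ensures $w_{T-1}\ge6\Delta/\epsilon$. In the convex class, $\cV/(Lw_{T-1})\le Tv_0/L=\epsilon/2$. In the strongly convex class,
\[
\frac{\cV}{Lw_{T-1}}\le\frac{\theta\epsilon}4\sum_{j\ge0}(1-\theta)^{j/2}\le\frac\epsilon2 .
\]
Hence $\cE\le\epsilon$ in both classes.

\subsection{Number of rounds}

By Lemma~\ref{lem:mix} and $1/\omega\le h$, iteration $t$ takes at most
\[
C\big(S_t/N+h+\omega^{-1}\log(1+\rho S_t)\big)
\]
rounds. The choice \eqref{P0} adds at most $C(h+R_0)$ rounds. In all classes $T\le CnK$. Note also that $\ell\le1+\ell\min\{\ell,K\}$.

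In the nonconvex and convex classes $S_t\le12S$, so the total is at most $CR^\star$. In the strongly convex class $S_t\le8Se^{-(T-1-t)/(4n)}$, so $\sum_tS_t\le CnS$. Each term $\log(1+\rho S_t)$ is at most $\ell+\log8$, and it is at most $\log9$ when $T-1-t\ge4n\ell$. Hence
\[
\sum_t\log(1+\rho S_t)\le T\log9+\ell\min\{T,4n\ell+1\}\le Cn\big(K+\ell\min\{\ell,K\}\big).
\]
The total is again at most $CR^\star$. \qed

\section{Lower bound (Theorem~\ref{thm:lower})}

We construct a network whose balls grow slowly, and a chain of directions that must be discovered in order. We then bound the speed at which discoveries can follow one another.

\subsection{The network}

We use the existence of bounded-degree spectral expanders of every size \cite{alon}, in the following form. There is an absolute constant $d_0$ such that, for every order, some symmetric, doubly stochastic, positive definite matrix $A$ of that order has at most $d_0$ nonzero entries per row and satisfies $\|A-J\|\le1/2$. Here $J$ is the averaging matrix of the same order. For large orders, take a fixed power of the lazy walk on an expander. For bounded orders, take $(I+J)/2$.

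\begin{lemma}[Hard network]\label{lem:net}
If $N\ge2$ and $\rho\ge N^{-2}$, there is a positive definite weight matrix $W$ with $\|W-J\|\le\lambda$ whose graph has the following properties.
\begin{enumerate}\itemsep=0pt
\item[(i)] The nodes can be partitioned into blocks of size at most $Ch$. For each block $B$ and each $d\ge0$, at most $C|B|e^{C\omega d}$ nodes lie within distance $d$ of $B$.
\item[(ii)] There are disjoint sets $B_1,B_2$ of at least $cN$ nodes each, with $\dist(B_1,B_2)\ge ch$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $C_1\ge(d_0+1)^2$ be a large absolute constant, and put $s=\lfloor(C_1\rho)^{-1/2}\rfloor$.

Suppose first that $s<8$, so that $h\le C$ and $\omega\ge c$. Take $A$ of order $N$ and $W=A^k$, with $k=\lceil\log_2(1/\lambda)\rceil\le C\omega$. A ball of radius $d$ has at most $d_0^{kd}$ nodes. So single nodes serve as blocks, and any two halves serve as $B_1,B_2$.

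Now let $s\ge8$, so that $s\asymp h$. Take $N_0=\lfloor N/((d_0+1)s)\rfloor\ge1$ nodes, called hubs, and let $A$ have order $N_0$. For each ordered pair $(v,w)$ with $A_{vw}>0$, including $v=w$, join $v$ to $w$ by a new path. There are between $N_0$ and $d_0N_0$ paths. Distribute the other $N-N_0$ nodes among their interiors as evenly as possible. Each path then has between $s$ and $2(d_0+1)s$ interior nodes, and all degrees are at most $2d_0$. Let $\mathcal L$ be the graph Laplacian and $W=I-\mathcal L/(5d_0)$. This matrix is symmetric, doubly stochastic and positive definite.

For $u\in\real^N$, let $u_*$ be its mean over the hubs. The gap of $A$ and the Cauchy--Schwarz inequality along each path give
\[
\sum_{v\text{ hub}}(u_v-u_*)^2\le\sum_{v,w}A_{vw}(u_v-u_w)^2\le Cs\,u^\top\mathcal Lu .
\]
Comparing each interior node with the hub where its path starts gives
\[
\sum_i(u_i-u_*)^2\le Cs\sum_{v\text{ hub}}(u_v-u_*)^2+Cs^2u^\top\mathcal Lu\le Cs^2u^\top\mathcal Lu .
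\]
These constants depend only on $d_0$. So, for $C_1$ large enough, the gap of $W$ is at least $1/(C_1s^2)\ge\rho$.

Let a block consist of a hub and the interiors of the paths that start there. Its size lies between $s$ and $Cs$. A walk of length $d$ traverses at most $d/s$ whole paths. Hence the $d$-neighborhood of a block meets at most $d_0^{\,2+d/s}$ blocks. Since $1/s\le C\omega$, this proves (i).

For (ii), let $B_1$ be the set of nodes within distance $s/8$ of a hub, and let $B_2$ be the set of nodes at distance at least $s/4$ from every hub. Each set contains at least $cs$ interior nodes of every path.
\end{proof}

\subsection{The chain}

Let $x^0=0$, and let $\bar c$ be an absolute constant with $N/|B_1|\le\bar c$ and $N/|B_2|\le\bar c$. Given orthonormal vectors $u_1,\dots,u_M\in\real^m$ and numbers $\delta,b>0$, call the index $j$ \emph{active at $x$} if
\[
|\langle u_j,x\rangle|>\tfrac\delta2\sqrt{b^2+\|x\|^2}.
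\]
The threshold grows with $\|x\|$, which lets us handle queries of unbounded norm.

\begin{lemma}[Hard chain]\label{lem:chain}
Fix a class and parameters as in Theorem~\ref{thm:lower}. There are integers $3\le k\le M$ and positive numbers $\delta,b,G_1,\dots,G_M$ with
\begin{equation}\label{chainpar}
k\ge cnK,\qquad \frac{\sigma^2}{\tau G_j^2}\ge cSe^{-C(k-j)/n}\quad(1\le j\le k),
\end{equation}
such that, for every $m\ge M$ and every orthonormal $u_1,\dots,u_M$, there are functions $H_0,\dots,H_M$ with the following properties.
\begin{enumerate}\itemsep=0pt
\item[(a)] $H_0$ does not depend on the $u$'s, $H_1$ depends only on $u_1$, and $H_j$ depends only on $u_{j-1},u_j$. For $j\ge1$, $\|\nabla H_j\|\le G_j$. For $j\ge2$, $\nabla H_j(x)=0$ when neither $j-1$ nor $j$ is active at $x$.
\item[(b)] Let $c_{ij}\in[0,\bar c]$, with $c_{i1}=1$ and $\frac1N\sum_ic_{ij}=1$. Then the costs $f_i=H_0+\sum_{j\ge1}c_{ij}H_j$ satisfy Assumption~\ref{as:cost} with $\varsigma_0=0$.
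\item[(c)] For $f=\sum_{j\ge0}H_j$, we have $\err(x)\ge4\epsilon$ whenever no index $j\ge k$ is active at $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first construct functions with $b=1$ and then rescale them. Write $z_j=\langle u_j,x\rangle$ and $r=r(x)=\delta\sqrt{1+\|x\|^2}$, so that $j$ is inactive when $|z_j|\le r/2$. The function $r$ is convex, and both $r$ and $\nabla r$ are $\delta$-Lipschitz. We choose $\delta$ last, small in terms of the other parameters but independent of $m$ and of the $u$'s.

In both constructions below, $H_j$ for $j\ge1$ is a function of $(z_{j-1},z_j,r)$ whose gradient is bounded and Lipschitz, with absolute constants. Each $z_j$ occurs in at most two of these functions. So every $f_i$ is $(C+CM\delta)$-smooth, and hence $L_0$-smooth for an absolute constant $L_0$ once $\delta\le1/M$. We rescale by replacing $H_j(x)$ with $aH_j(x/b)$, where $a/b^2=L/L_0$. This makes the costs $L$-smooth and multiplies squared gradients by $aL/L_0$. No index is active at $0$, so (a) and $c_{i1}=1$ imply $\varsigma_0=0$.

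\emph{Nonconvex class.} Let $\chi$ be a fixed smooth nondecreasing function, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. Put $M=k$, $z_0=2$ and
\[
H_0=\|x\|^2/40,\qquad H_j=-\chi(z_{j-1}-r)\,(2+\arctan z_j).
\]
Property (a) holds with $\|\nabla H_j\|\le C$. Also $f(0)\le0$ and $f\ge-4k$.

Suppose that $k$ is inactive at $x$. We claim that $\|\nabla f(x)\|\ge1/20$. If $\|x\|$ exceeds a large multiple of $k$, this follows from the term $H_0$. Otherwise $r\le1$ for small $\delta$, so there is a first index $j\ge1$ with $z_j<2$. Then $\chi(z_{j-1}-r)=1$. The partial derivative of $H_{j+1}$ in $z_j$, if $j<k$, is nonpositive. Hence
\[
\langle\nabla f(x),u_j\rangle\le\frac{z_j}{20}-\frac1{1+z_j^2}+Ck\delta\le-\frac1{10}+Ck\delta ,
\]
as one sees by treating $z_j<-2$ and $|z_j|\le2$ separately. This proves the claim for small $\delta$.

Rescale with $a=1600L_0\epsilon/L$, and take $k=\lfloor\Delta/(4a)\rfloor\asymp n$. Then (b) and (c) hold. We may take $G_j^2=C\epsilon$, which gives \eqref{chainpar}.

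\emph{Strongly convex class.} Put
\[
\vartheta=\sqrt{L_0}/n\le1/4,\qquad q=1-\vartheta,\qquad \nu=\vartheta^2/q,\qquad \gamma_j=\vartheta q^{j-1},\qquad M=k+\lceil1/\vartheta\rceil .
\]
Let $\chi_j(t)=\int_0^t\min\{\max\{t',0\},\gamma_j\}\,dt'$. With $z_0=1$, define
\[
H_0=\tfrac\nu2\|x\|^2+\bar c\,r,\qquad H_j=\chi_j(z_{j-1}-z_j-r).
\]
Property (a) holds with $\|\nabla H_j\|\le2\gamma_j$. The map $(t,r)\mapsto\chi_j(t-r)+\gamma_jr$ is convex, and it is nondecreasing in $r$. So $H_j+\gamma_jr$ is convex in $x$. Since $\sum_j\gamma_j\le1$, each $f_i$ is $\nu$-strongly convex. Also $f\ge\frac\nu2\|x\|^2$ and $f(0)\le\vartheta+\bar c\delta\le2\vartheta$.

Let $f^\circ$ be the function $f$ with $\delta=0$, so that $|f-f^\circ|\le(1+\bar c)r$. Its minimizer is $x^\circ=\sum_{j=1}^Mz_j^\circ u_j$, where
\[
z_j^\circ=\frac{q^j+q^{2M+1-j}}{1+q^{2M+1}}\ge\frac{q^j}2 .
\]
Indeed, this formula gives $z_0^\circ=1$ and $z^\circ_{M+1}=z_M^\circ$. It also gives $0\le z_{j-1}^\circ-z_j^\circ\le\gamma_j$ and $z_{j-1}^\circ-2z_j^\circ+z_{j+1}^\circ=\nu z_j^\circ$ for $1\le j\le M$. These are the stationarity conditions. Furthermore,
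\[
\sum_{j=k}^M(z_j^\circ)^2\ge\frac{q^{2k}}4\cdot\frac{1-e^{-2}}{2\vartheta}\ge\frac{q^{2k}}{10\vartheta}.
\]

Suppose that no $j\ge k$ is active at $x$. If $\|x\|^2\ge8/\vartheta$, then $f(x)-f^\star\ge4\vartheta-2\vartheta=2\vartheta$. Otherwise $r(x)\to0$ uniformly as $\delta\to0$, and
\[
f(x)-f^\star\ge f^\circ(x)-f^\circ(x^\circ)-o(1)\ge\tfrac\nu2\|x-x^\circ\|^2-o(1)\ge\tfrac1{20}\vartheta q^{2k}-o(1).
\]
So $f(x)-f^\star\ge\vartheta q^{2k}/32$ in both cases, once $\delta$ is small.

Rescale with $a=\Delta/(2\vartheta)$. The initial gap becomes at most $\Delta$, the strong convexity modulus becomes $\nu L/L_0\ge\mu$, and the error bound becomes $\Delta q^{2k}/64$. Let $k$ be the largest integer with $\Delta q^{2k}\ge256\epsilon$. Then (b) and (c) hold, and $k\asymp nK$. We may take $G_j^2=4\gamma_j^2aL/L_0$. For $j\le k$, this is at most $C(L\epsilon/n)e^{C(k-j)/n}$, which gives \eqref{chainpar}.

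\emph{Convex class.} Apply the previous construction with initial gap $\Delta'=C_2\epsilon$ and modulus $\mu=2L\Delta'/\Delta$, where $C_2$ is a large absolute constant. Then $L\|x^\star\|^2\le2L\Delta'/\mu=\Delta$, $\sqrt{L/\mu}\asymp n$ and $\log(\Delta'/\epsilon)\asymp1$.

In all three classes, taking $C_0$ large ensures $k\ge3$.
\end{proof}

\subsection{Propagation of information}

Fix coefficients $c_{ij}$ as in Lemma~\ref{lem:chain} and probabilities $p_j\in(0,1]$. Let $\pi=\pi(x)$ be the largest index active at $x$, with $\pi=0$ if there is none. For $\xi$ uniform on $[0,1]$, define
\begin{equation}\label{oracle}
g_i(x;\xi)=\nabla H_0(x)+\sum_{j=1}^{\pi}c_{ij}\nabla H_j(x)+c_{i,\pi+1}\frac{\one\{\xi\le p_{\pi+1}\}}{p_{\pi+1}}\nabla H_{\pi+1}(x).
\end{equation}
The last term is omitted if $\pi=M$. By Lemma~\ref{lem:chain}(a), this oracle is unbiased. Its variance is at most $\max_jc_{ij}^2G_j^2(1-p_j)/p_j$.

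We may assume that each node makes exactly $\tau$ queries per round. An \emph{event} $e=(i,t,s)$ is the $s$-th query of node $i$ in round $t$, and $\xi_e$ is its random number. The output of node $i$ is treated as an extra event $o_i=(i,R+1,1)$. Write $(i',t',s')\prec(i,t,s)$ if either
\[
i'=i,\ t'=t,\ s'<s\qquad\text{or}\qquad t'<t,\ \dist(i,i')\le t-t' .
\]
This relation is transitive. The point chosen at $e$ depends only on the seed and on the replies at events $e'\prec e$.

Call a query event $e$ at node $i$ \emph{$j$-open} if $c_{ij}\ne0$ and $\xi_e\le p_j$. Let $\lev(e)$ be the largest $l\le M$ for which there are events $e_1\prec\dots\prec e_l\prec e$ with each $e_j$ being $j$-open. Levels depend neither on the algorithm nor on the $u$'s.

\begin{lemma}[Open chains are necessary]\label{lem:info}
Suppose that \eqref{oracle} has variance at most $\sigma^2$, and that some $R$-round algorithm achieves $\cE\le\epsilon$ on the whole class. Then $\Pr[\lev(o_i)\ge k]>1/4$ for some node $i$.
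\end{lemma}

\begin{proof}
Draw $u_1,\dots,u_M$ as a uniformly random orthonormal system, and condition on the seed and on all $\xi_e$. Consider a modified run in which, at each event $e$, the oracle replaces $\pi(x)$ by the largest active index not exceeding $\lev(e)$.

We claim that in this run the point chosen at $e$ is a function of $u_1,\dots,u_{\lev(e)}$. Argue by induction along $\prec$. If $e'\prec e$ and $l=\lev(e')$, then $l\le\lev(e)$. The reply at $e'$ depends only on $u_1,\dots,u_l$, unless $e'$ is $(l+1)$-open. In that case it may also depend on $u_{l+1}$, but then $\lev(e)\ge l+1$. This proves the claim.

Given $u_1,\dots,u_{\lev(e)}$, each later $u_j$ is uniform on the unit sphere of a subspace of dimension greater than $m-M$. By Chebyshev's inequality, $j$ is active at the chosen point with probability at most $4/(\delta^2(m-M))$. There are at most $MN(\tau R+1)$ pairs $(e,j)$. So, for large $m$, with probability at least $3/4$ no event has an active index above its level. When this happens, the modified run coincides with the true run.

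Suppose that $\Pr[\lev(o_i)\ge k]\le1/4$ for every $i$. Then Lemma~\ref{lem:chain}(c) shows that each node has error at least $4\epsilon$ with probability at least $1/2$. So some fixed choice of the $u$'s gives $\cE\ge2\epsilon$, a contradiction.
\end{proof}

\subsection{The four terms}\label{app:final}

Fix an $R$-round algorithm that achieves $\cE\le\epsilon$ on the network of Lemma~\ref{lem:net}. We show that $R$ is at least a constant times each term of \eqref{Rstar}.

\paragraph{Step 1: the noise-free term.} Take all $p_j=1$. For even $j\ge2$, let $c_{ij}=N/|B_1|$ on $B_1$ and $c_{ij}=0$ elsewhere. For odd $j\ge3$, use $B_2$ in the same way. In an open chain, the events $e_2,\dots,e_k$ alternate between $B_1$ and $B_2$. Lemma~\ref{lem:info} therefore gives
\begin{equation}\label{step1}
R\ge(k-2)\dist(B_1,B_2)\ge ckh\ge cnK/\sqrt\rho .
\end{equation}
In particular, $k\le C\omega R$, because $h\ge1/\omega$.

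\paragraph{Step 2: the statistical term.} In this step and the next we may assume $\sigma>0$. Take all $c_{ij}=1$ and $p_j=\min\{1,G_j^2/\sigma^2\}$, so that the variance is at most $\sigma^2$. By \eqref{chainpar},
\begin{equation}\label{pj}
\frac1{\tau p_j}\ge cSe^{-C(k-j)/n}\qquad(j\le k).
\end{equation}
Let $k'=\min\{k,\lceil n\rceil\}\ge cn$. The last $k'$ events of an open chain of length $k$ all have $\xi_e\le C/(\tau S)$. The expected number of such events in the network is at most $CNR/S$. By Markov's inequality and Lemma~\ref{lem:info}, $1/4\le CNR/(Sk')$. Thus $R\ge cnS/N$.

\paragraph{Step 3: the logarithmic term.} Keep the instance of Step 2. Let $V(d)$ be the largest size of a ball of radius $d$. By Lemma~\ref{lem:net}(i), $V(d)\le Che^{C\omega d}$. So there is $\zeta\le C\omega$ with
\[
\Sigma:=\sum_{d\ge0}V(d)e^{-\zeta d}\le\frac{Ch}{1-e^{-\omega}}\le Ch\Big(1+\frac1\omega\Big)\le\frac C\rho .
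\]
Let $\mathcal J=\{j\le k:\tau p_j\Sigma<1\}$. If $\lev(o_i)\ge k$, there is an increasing sequence of events $(e_j)_{j\in\mathcal J}$, all preceding $o_i$, in which each $e_j$ is $j$-open. A given sequence has this property with probability $\prod_{j\in\mathcal J}p_j$, since distinct events have independent random numbers.

Let $d_j$ be the difference between the round of $e_j$ and the round of its successor in the sequence, the last successor being $o_i$. Then $\sum_jd_j\le R$, so $1\le e^{\zeta R}\prod_je^{-\zeta d_j}$. Given its successor and $d_j$, there are at most $\tau V(d_j)$ choices for $e_j$. Summing over sequences, backward from $o_i$, we obtain
\[
\Pr[\lev(o_i)\ge k]\le e^{\zeta R}\prod_{j\in\mathcal J}(\tau p_j\Sigma).
\]
Lemma~\ref{lem:info} then gives
\[
\zeta R+\log4\ge\sum_{j\le k}\log_+\frac1{\tau p_j\Sigma}.
\]
By \eqref{pj}, the $j$-th summand is at least $\ell-C_3-C_3(k-j)/n$ for an absolute constant $C_3$. Keep only the last $k''=\min\{k,\lceil n\ell/(2C_3)\rceil\}$ summands. Each of them is at least $\ell/2-C_3$, so
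\[
k''\ell/2\le\zeta R+\log4+C_3k\le C\omega R ,
\]
where the last inequality uses Step 1. Since $k''\ge cn\min\{K,\ell\}$, we conclude that $R\ge cn\ell\min\{\ell,K\}/\omega$.

\paragraph{Step 4: the start-up term.} Let $\kappa=\min\{1,L\Delta/\varsigma^2\}$, with $\kappa=1$ if $\varsigma=0$. Choose a nonempty union of blocks $B$ with $\kappa N\le|B|\le\kappa N+Ch$. In dimension one, with exact gradients, consider the two problems
\[
f_i(x)=\frac L2x^2\mp\one\{i\in B\}\frac N{|B|}\sqrt{L\Delta}\;x .
\]
Their minimizers are $\pm\sqrt{\Delta/L}$, their initial gap is $\Delta/2$, and $\varsigma_0^2=L\Delta(N/|B|-1)\le\varsigma^2$. So they belong to all three classes.

The output of a node at distance greater than $R$ from $B$ does not depend on the sign. Averaged over the two signs, its error is at least $L\Delta$ in the nonconvex class and at least $\Delta/2$ in the others. This is at least $4\epsilon$ when $C_0$ is large. Hence at least half of the nodes lie within distance $R$ of $B$. Lemma~\ref{lem:net}(i) gives $1/2\le Ce^{C\omega R}(\kappa+h/N)$. Therefore
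\[
\log\Big(1+\min\Big\{N\sqrt\rho,\frac{\varsigma^2}{L\Delta}\Big\}\Big)\le C\omega R+C\le C\omega R ,
\]
again by Step 1. Thus $R\ge cR_0$, and Theorem~\ref{thm:lower} follows. \qed

\section{Proof of Corollary~\ref{cor}}

Here $\omega\asymp\sqrt\rho$ and $R_0\le CD$, where $D=\rho^{-1/2}\log(1+N\sqrt\rho)\ge c\rho^{-1/2}$.

Part (a) follows by substitution, since $\ell\asymp\log N$. For (b), the inequality $\ell^2\le\rho S$ shows that the third term of \eqref{Rstar} is at most $Cn\sqrt\rho S\le CnS/N$. Also $R_0\le CN$.

For the last two parts, $K=1$ and
\[
R^\star\asymp n\Big(\frac SN+\frac{1+\ell}{\sqrt\rho}\Big)+R_0 .
\]
We have $\ell\le\log(1+N\sqrt\rho)+\sqrt\rho S/N$, so $S/N=\Omega(D)$ implies $R^\star=O(nS/N)$. Conversely, $R^\star=O(nS/N)$ forces $S/N=\Omega(\rho^{-1/2})$. Then $\ell=\Omega(\log(1+N\sqrt\rho))$, and hence $S/N=\Omega(D)$. This proves (c).

For (d), $R_0=O(\rho^{-1/2})$. The bound $R^\star=O(n/\sqrt\rho)$ forces $\ell=O(1)$, that is, $S=O(1/\rho)$. Conversely, $S=O(1/\rho)$ gives $\ell=O(1)$, and it gives $S/N=O(\rho^{-1/2})$ because $N\ge\rho^{-1/2}$. \qed

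\end{document}
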